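# A short proof of the classification of shrinking Ricci solitons with uniformly positive isotropic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naff proved that a non-flat complete gradient shrinking Ricci soliton of dimension $n\ge12$ with uniformly positive isotropic curvature is a quotient of $S^n$ or $S^{n-1}\times\mathbb R$. We give a short proof that neither uses nor constructs invariant pinching cones. It rests on one explicit identity and one linear elliptic equation.

## 1. Introduction

A *shrinker* is a connected complete Riemannian manifold $(M^n,g)$ with a function $f$ such that $\mathrm{Ric}+\nabla^2f=\frac12g$. Let $R$ be its curvature tensor, $s$ its scalar curvature, and $I$ the curvature tensor of constant curvature $1$. The shrinker is *uniformly PIC* if $R-\delta sI$ has nonnegative isotropic curvature for some constant $\delta>0$.

**Theorem** (Naff [N, Theorem 1.4]). *A non-flat, uniformly PIC shrinker of dimension $n\ge12$ is isometric to a quotient of a round $S^n$ or a round $S^{n-1}\times\mathbb R$.*

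No curvature bound or noncollapsing is assumed.

**Previous work.** Naff's proof imports two families of invariant cones constructed by Brendle [B2, §§3–4], and that construction contains most of the difficulty. It was extended to $n\ge9$ by Z. Chen [ZC], to $n=8$ by Cho [Cho], and to all $n\ge5$ by Brendle and Tsiamis [BT]. Together with the four-dimensional result of Li, Ni and Wang [LNW], this gives the theorem for every $n\ge4$ [BT, Corollary 1.2]. In each construction several coupled inequalities, one of them nonlinear, must be preserved simultaneously by Hamilton's ODE. This requires long estimates involving several tuned functions of the parameter.

**What is new.** We prove Naff's theorem directly, with three simplifications.

1. The whole deformation is carried by the tensor $S_b=R-b\,\mathrm{Ric}\wedge g+b^2sI$. The error terms in its equation factor (Lemma 3).
2. We define an auxiliary tensor $T$ by the linear equation $\frac12(T-\Delta_fT)=S_b^2$. The nonlinear inequality then follows from Cauchy–Schwarz (Lemma 4), independently of the other estimates.
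3. The estimates can therefore be proved one after another. There is no system of inequalities to preserve, and PIC2 never appears.

Only Section 5 needs $n\ge12$. We do not recover the lower dimensions treated in [BT], nor pinching for general Ricci flows.

**Borrowed ideas.** The two-stage plan, the use of a splitting $S=T+(S-T)$ to control a gap between Ricci eigenvalues, and the lift to dimension $n+1$ are from [B2]. The map $R\mapsto S_b$ is of Böhm–Wilking type [BW]. Lemma 1 uses Naff's barrier, Lemma 2 uses Wilking's argument [W], and Lemma 10 follows Munteanu and Wang [MW]. Shrinkers with weakly PIC1 curvature were classified by Li and Ni [LN]; we prove the case we need.

**Results used without proof.** Besides the standard soliton identities, linear elliptic theory (including the strong maximum principle in the barrier sense) and de Rham's theorem, we use three facts.

- On a shrinker, $s\ge0$ [BC], and $f\to\infty$ at infinity [CZ].
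- A complete noncompact manifold with $\mathrm{Ric}\ge0$ has infinite volume [Y].
- The normalized Ricci flow of a compact, strictly PIC1 manifold of dimension at least $4$ converges to a metric of constant positive curvature [B1]. A shrinker evolves by scaling and diffeomorphisms, so *a compact, strictly PIC1 shrinker has constant curvature*. Naff's proof also ends with this result.

## 2. Notation and two tools

We work with symmetric forms $X$ on $\Lambda^2\mathbb R^n$, where the $e_i\wedge e_j$, $i<j$, are orthonormal. Only those called curvature tensors are assumed to satisfy the Bianchi identity. All tensors, including the metric $\langle\cdot,\cdot\rangle$, are extended complex-multilinearly. For such an $X$ and a symmetric 2-tensor $H$, put
$$X[z,w]=X(z,w,\bar z,\bar w),\qquad H[z]=H(z,\bar z).$$

We write $X\in\mathrm{PIC}$ if $X[z,w]\ge0$ whenever $\langle z,z\rangle=\langle z,w\rangle=\langle w,w\rangle=0$, that is, on isotropic planes. We write $X\in\mathrm{PIC1}$ if $X[z,w]\ge0$ whenever $\langle z,z\rangle=\langle z,w\rangle=0$. "Strictly" means that $X[z,w]>0$ when also $z\wedge w\neq0$.

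When an orthonormal frame is given, $z$ denotes $(e_1+ie_2)/\sqrt2$. Every unit null vector has this form, and $H[z]=\frac12(H_{11}+H_{22})$. Set
$$(A\wedge B)_{ijkl}=A_{ik}B_{jl}-A_{il}B_{jk}-A_{jk}B_{il}+A_{jl}B_{ik},\qquad (X*H)_{ik}=\sum_{p,q}X_{ipkq}H_{pq},$$
$$(X^2)_{ijkl}=\sum_{p<q}X_{ijpq}X_{klpq},\qquad X^\#_{ijkl}=\sum_{p,q}(X_{ipkq}X_{jplq}-X_{iplq}X_{jpkq}),$$
and $Q(X)=X^2+X^\#$. Thus $I=\frac12g\wedge g$.

Let $X\in\mathrm{PIC}$ and $n\ge5$. Averaging $X[e_1\pm ie_2,e_3\pm ie_4]$ over the signs and relabelling gives
$$X_{ipip}+X_{iqiq}+X_{jpjp}+X_{jqjq}\ge0\qquad(i,j,p,q\text{ distinct}).\tag{1}$$
Consequently
$$X[z,e_p]+X[z,e_q]\ge0\quad(3\le p<q),\qquad \mathrm{scal}(X)-2\,\mathrm{Ric}(X)_{nn}=\sum_{i,j<n}X_{ijij}\ge0.\tag{2}$$
If such a curvature tensor has $\mathrm{scal}(X)=0$, then (2) gives first $\mathrm{Ric}(X)=0$ and then $X_{1212}\le0$ in every frame, so $X=0$. By compactness, $|X|\le C(n)\,\mathrm{scal}(X)$ for all curvature tensors in PIC.

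From now on $M$ is a non-flat, uniformly PIC shrinker with $n\ge5$. Its Ricci eigenvalues are $\lambda_1\le\dots\le\lambda_n$. Put
$$\Delta_f=\Delta-\nabla_{\nabla f},\qquad L=\tfrac12(1-\Delta_f).$$
After adding a constant to $f$, the standard identities read
$$s+|\nabla f|^2=f,\qquad s+\Delta f=\tfrac n2,\qquad \nabla s=2\,\mathrm{Ric}(\nabla f),$$
$$LR=Q(R),\qquad L\,\mathrm{Ric}=R*\mathrm{Ric},\qquad Ls=|\mathrm{Ric}|^2\ge s^2/n.$$
We have $|R|\le Cs\le Cf$, and $s>0$ by the strong maximum principle. When checking a homogeneous pointwise statement, we normalize $s=1$.

Let $V$ be $TM$ or $TM\oplus\mathbb R$, with the product connection. A fixed linear combination $u$ of components of smooth tensor fields is a function on the orthonormal frame bundle of $V$. We define $Lu$ by applying $L$ to those fields.

**Lemma 1 (maximum principle).** *Suppose $a=\inf u/s$ is finite. Then along some sequence of frames,*
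$$u/s\to a,\qquad \limsup\,(Lu-a|\mathrm{Ric}|^2)/s^2\le0.$$
*In particular, if $Lu\ge0$ everywhere, then $u\ge0$.*

*Proof.* Replacing $u$ by $u-as$, assume $a=0$. Let $\psi=f^2+C$, with $C>0$ so large that
$$2L\psi\ge3f^2-(n+2)f+C\ge0.$$
For $\eta>0$, the function $(\eta s-u)/\psi$ is positive somewhere. It is at most $\eta f/\psi$, which tends to $0$ at infinity, so it attains a maximum $\epsilon>0$ at some frame.

The nonnegative function $u-\eta s+\epsilon\psi$ vanishes at that frame. Extending the frame by radial parallel transport shows that $L(u-\eta s+\epsilon\psi)\le0$ there. Hence $u\le\eta s$ and $Lu\le\eta|\mathrm{Ric}|^2$ at that frame. Now let $\eta\to0$. The last assertion follows from $|\mathrm{Ric}|^2\ge s^2/n$. ∎

**Lemma 2 (continuity method).** *Let $X_t$ and $T_t\ge0$ be smooth fields of symmetric forms on $\Lambda^2V$, for $t$ in an interval. Assume that $X_t/s$ and $T_t/s$ are bounded and depend continuously on $t$ in the supremum norm. Assume that for each $t$ there is $\eta>0$ with*
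$$\big(L(X_t-T_t)-X_t^\#\big)[z,w]\ge\eta s^2$$
*for all unitary bases $z,w$ of isotropic planes. If $X_t-T_t\in\mathrm{PIC}$ on $M$ for one $t$, then this holds for all $t$.*

*Proof.* The set of such $t$ is closed. To show that it is open, it suffices to show that $(X_t-T_t)[z,w]/s$ has positive infimum for each $t$ in the set.

If the infimum is $0$, apply Lemma 1 and take a subsequential limit of the components of $X_t/s$ and $T_t/s$. This gives forms $X,T$ and an isotropic plane with
$$T\ge0,\qquad X-T\in\mathrm{PIC},\qquad (X-T)[z,w]=0,\qquad X^\#[z,w]\le-\eta.$$

Regard $\varphi=z\wedge w$ as an element of the complex orthogonal Lie algebra, and let $A=\mathrm{ad}_\varphi$. For $\xi$ in this algebra and $\zeta\in\mathbb C$, the 2-vector $\varphi_\zeta=e^{\zeta\,\mathrm{ad}_\xi}\varphi$ again represents an isotropic plane. So $(X-T)(\varphi_\zeta,\bar\varphi_\zeta)$ is minimal at $\zeta=0$. Its Laplacian in $\zeta$ gives
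$$(X-T)(A\xi,\overline{A\xi})\ge0.$$
Thus the Hermitian form $X$ is nonnegative on the image of $A$. By conjugation it is also nonnegative on the image of $A^*=-\mathrm{ad}_{\bar\varphi}$. Hence $AXA^*$ is a nonnegative operator on whose image $X$ is nonnegative, and $\mathrm{tr}(AXA^*X)\ge0$.

Write $X=\sum x_\alpha\,\omega_\alpha\otimes\omega_\alpha$ in an orthonormal eigenbasis. The definition of $X^\#$ becomes
$$X^\#[z,w]=\tfrac12\sum_{\alpha,\beta}x_\alpha x_\beta\,|\langle[\omega_\alpha,\omega_\beta],\varphi\rangle|^2=\tfrac12\mathrm{tr}(AXA^*X)\ge0,$$
a contradiction. ∎

## 3. The identity

Put $m=n-2$. For $0\le b\le1/m$, define $\beta=mb$, $c=\sqrt{b(2-\beta)}$, $\kappa=2-(n+1)b$, and
$$E=b\,\mathrm{Ric}-\tfrac12b^2s\,g,\qquad S=R-E\wedge g,\qquad P=\mathrm{Ric}-bs\,g.$$
We add a subscript $b$ when needed.

**Lemma 3.** *We have*
$$\mathrm{Ric}(S)=(1-\beta)P+b^2s\,g,\tag{3}$$
$$LS=S^2+S^\#+\tfrac12c^2P\wedge P+b^2(\mathrm{Ric}^2\wedge g-b^2s^2I),\tag{4}$$
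$$LP=S*P+b(\kappa sP-2P^2).\tag{5}$$

*Proof.* The definitions give
$$\mathrm{Ric}(E\wedge g)=mE+(\mathrm{tr}E)g,\qquad (E\wedge g)*H=(\mathrm{tr}H)E+\langle E,H\rangle g-EH-HE.$$
The first formula yields (3).

For a curvature tensor $X$, the part of $Q(X+E\wedge g)$ that is bilinear in $X$ and $E$ equals $\mathrm{Ric}(X)\wedge E+(X*E)\wedge g$ (cf. [BW]). Indeed, by the Bianchi identity, the $\#$ term contributes this expression minus the four terms in which $E$ acts on one slot of $X$. The square contributes exactly those four terms. Taking $X=E\wedge g$ gives
$$Q(E\wedge g)=\tfrac m2E\wedge E+\big((\mathrm{tr}E)E-E^2\big)\wedge g+|E|^2I.$$
Taking $X=R$ gives
$$LS-Q(S)=\mathrm{Ric}\wedge E+(R*E-LE)\wedge g-Q(E\wedge g),$$
where $R*E-LE=\frac12b^2(|\mathrm{Ric}|^2g-s\,\mathrm{Ric})$.

In a Ricci eigenframe the three terms on the right are diagonal. With $s=1$ and $\Sigma=\lambda_i+\lambda_j$, their eigenvalues on $e_i\wedge e_j$ are, respectively,
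$$2b\lambda_i\lambda_j-\tfrac12b^2\Sigma,\qquad b^2|\mathrm{Ric}|^2-\tfrac12b^2\Sigma,$$
$$mb^2\lambda_i\lambda_j+(b^2-mb^3)\Sigma-b^2(\lambda_i^2+\lambda_j^2)+b^2|\mathrm{Ric}|^2-2b^3+(m+1)b^4.$$
The first plus the second minus the third is
$$c^2(\lambda_i-b)(\lambda_j-b)+b^2(\lambda_i^2+\lambda_j^2-b^2),$$
which proves (4).

Finally, $LP-S*P=(E\wedge g)*\mathrm{Ric}+bs\,\mathrm{Ric}(S)-b|\mathrm{Ric}|^2g$. Its eigenvalues are $b(\lambda_i-b)(2-\beta-b-2\lambda_i)$, which proves (5). ∎

## 4. Increasing $b$: Ricci pinching

Put
$$a=\inf_M\frac{\lambda_1+\lambda_2}{2s}=\inf\frac{\mathrm{Ric}[z]}s,\qquad \theta(b)=\frac b{1+2b},\qquad b_*=\frac1{5m},\qquad\theta_*=\theta(b_*)=\frac1{5m+2}.$$
We will show that $a>\theta_*$. In this section $0<b\le b_*$, so
$$\beta\le\tfrac15,\qquad \theta(b)\ge\tfrac{15}{17}b,\qquad b-\theta(b)=2b\,\theta(b).$$
In particular $(1-\beta)(b-\theta(b))\ge b^2$. So for any number $r\le\theta(b)$, identity (3) takes the form
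$$\mathrm{Ric}(S_b)=(1-\beta)(\mathrm{Ric}-rs\,g)-\rho s\,g\qquad\text{with a constant }\rho\ge0.\tag{6}$$

**Lemma 4.** *There are smooth fields $T_b\ge0$ with $LT_b=S_b^2$, such that $T_b/s$ is a polynomial in $b$ with bounded coefficients. In every orthonormal frame,*
$$y^2\le s\left(\tfrac12K+\tfrac52\tau\right),\tag{7}$$
*where $y=\frac12(\mathrm{Ric}_{22}-\mathrm{Ric}_{11})$, $K=R_{1212}$ and $\tau=\sum_{j\ge3}T_b[z,e_j]$.*

*Proof.* Let $F$ be a smooth tensor field with $|F|\le Cs^2$. The operator $L$ is symmetric and at least $\frac12$ in $L^2(e^{-f})$. So we can solve $LX=F$ with zero boundary values on each domain of a smooth compact exhaustion of $M$ (on $M$ itself if it is compact).

Each component $u$ of $X$ satisfies $L(nCs\pm u)\ge0$, so $|u|\le nCs$. By interior estimates, a subsequence converges to a global solution with the same bound. Applying this to the coefficients of the polynomial $b\mapsto S_b^2$ defines $T_b$. Lemma 1 gives $T_b\ge0$.

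To prove (7), note that $Ly=\langle J,\mathrm{Ric}\rangle$, where $J_{pq}=\frac12(R_{2p2q}-R_{1p1q})$. Consider the $m\times m$ matrix
$$Y_{pq}=R(z,e_p,z,e_q)=-J_{pq}+\tfrac i2(R_{1p2q}+R_{2p1q}),\qquad p,q\ge3.$$
The entries of $J$ outside this block contribute
$$\tfrac12K^2+\tfrac12\sum_{q\ge3}(R_{121q}^2+R_{122q}^2)\le\tfrac12(R^2)_{1212}$$
to $|J|^2$. Also, using $-\frac14(u-v)^2\le uv\le\frac14(u+v)^2$,
$$R^\#_{1212}=\sum_{p,q\ge3}(R_{1p1q}R_{2p2q}-R_{1p2q}R_{2p1q})\ge-|Y|^2.$$
Since $LK=(R^2)_{1212}+R^\#_{1212}$, we obtain
$$|J|^2\le\tfrac12LK+\tfrac32|Y|^2.$$

Next, $\mathrm{Ric}(z,z)=\mathrm{tr}\,Y$, so $S(z,e_p,z,e_q)=Y_{pq}-b(\mathrm{tr}\,Y)\delta_{pq}$. This is $Y$ with its trace part multiplied by $1-\beta$. The 2-vectors $z\wedge e_q$, $q\ge 3$, are Hermitian orthonormal, so
$$L\tau=\sum_{p\ge3}|S(z\wedge e_p)|^2\ge(1-\beta)^2|Y|^2\ge\tfrac35|Y|^2.$$
Hence $v=\frac12K+\frac52\tau$ satisfies $Lv\ge|J|^2$. For every real constant $\xi$,
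$$L(v-2\xi y+\xi^2s)\ge|J-\xi\,\mathrm{Ric}|^2\ge0.$$
By Lemma 1, $v-2\xi y+\xi^2s\ge0$ for all $\xi$. This is (7). ∎

**Lemma 5.** *If $\theta(b)\le a$, then $S_b-T_b\in\mathrm{PIC}$.*

*Proof.* Let $D_b=LS_b-Q(S_b)$ and $\theta=\theta(b)$, and normalize $s=1$. In an isotropic plane choose a unitary basis $z,w$ with $\mathrm{Ric}(z,\bar w)=0$. Put $r_1=\mathrm{Ric}[z]$ and $r_2=\mathrm{Ric}[w]$, ordered so that $\theta\le r_1\le r_2$. By (4),
$$D_b[z,w]\ge c^2(r_1-b)(r_2-b)+b^2(r_1^2+r_2^2-b^2).$$
If the first term is nonnegative, the right side is at least $b^2(2\theta^2-b^2)>0$. Otherwise $r_1<b<r_2$ and $c^2(b-r_1)\le4b^2\theta$, so
$$b^{-2}D_b[z,w]\ge-4\theta(r_2-b)+\theta^2+r_2^2-b^2=(r_2-2\theta)^2+(b-\theta)(3\theta-b).$$
In both cases $D_b[z,w]$ is bounded below by a positive constant. Since $\theta(\cdot)$ is increasing, the same holds for each $D_t$ with $0<t\le b$.

Apply Lemma 2 to $S_t$ and $(t/b)T_t$ for $t\in(0,b]$. We have
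$$L\big(S_t-\tfrac tbT_t\big)-S_t^\#=\big(1-\tfrac tb\big)S_t^2+D_t,$$
and $S_t-\frac tbT_t\in\mathrm{PIC}$ for small $t$ because $M$ is uniformly PIC. ∎

**Proposition 6.** *We have $a>\theta_*$ and $S_{b_*}\in\mathrm{PIC}$.*

*Proof.* By Lemma 5, the first claim implies the second. Suppose $a\le\theta_*$, and choose $b\in(0,b_*]$ and $T$ as follows.

- If $a>0$, let $\theta(b)=a$ and $T=T_b$.
- If $a\le0$, let $b$ be so small that $S_b\in\mathrm{PIC}$, and let $T=0$.

In both cases $T\ge0$, $S-T\in\mathrm{PIC}$, $a\le\theta(b)$, and $\varepsilon:=b-a>0$.

Apply Lemma 1 to $\mathrm{Ric}[z]$ and take a limit of the components of $R/s$ and $T/s$. We get algebraic tensors, still called $R$ and $T$, that satisfy the same non-strict pointwise inequalities, together with
$$s=1,\qquad \mathrm{Ric}[z]=\tfrac12(\lambda_1+\lambda_2)=a,\qquad (R*\mathrm{Ric})[z]\le a|\mathrm{Ric}|^2.$$
The plane of $e_1,e_2$ minimizes the trace of $\mathrm{Ric}$, so we may take the frame to be an ordered Ricci eigenframe. Define $y,K,\tau$ as in Lemma 4, using $T$. Below, $j$ runs from $3$ to $n$. Put
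$$\nu_j=\lambda_j-a\ge y\ge0,\qquad \sigma=\sum\nu_j=1-na.$$
Then
$$R[z,e_j]=S[z,e_j]+b\nu_j+b(2a-b),\qquad a=K+\sum R[z,e_j],\tag{8}$$
$$(R*\mathrm{Ric})[z]=a^2+\sum R[z,e_j]\nu_j,\qquad |\mathrm{Ric}|^2=2y^2+\sum\nu_j^2+2a\sigma+na^2.$$
Substituting gives
$$0\ge(R*\mathrm{Ric})[z]-a|\mathrm{Ric}|^2=\sum S[z,e_j]\nu_j+\varepsilon\sum\nu_j^2-\varepsilon^2\sigma-2ay^2.$$

By (2) for $S$, and (6) with $r=a$, we have $2\nu_j\le\sigma$. The numbers $x_j=(S-T)[z,e_j]$ have nonnegative pairwise sums. If some $x_p$ is negative, then
$$\sum x_j\nu_j\ge|x_p|(\sigma-2\nu_p)\ge0.$$
Otherwise $\sum x_j\nu_j\ge0$ trivially. Thus $\sum S[z,e_j]\nu_j\ge y\tau$. Using $\sum\nu_j^2\ge\sigma^2/m$ and $\sigma-m\varepsilon=1-2a-\beta$, we obtain
$$0\ge y\tau-2ay^2+\frac{\varepsilon\sigma}m(1-2a-\beta).\tag{9}$$
If $a\le0$, the right side is positive, a contradiction.

So $a>0$. Put $t=1-2a=a/b\ge\frac{15}{17}$. Then $\varepsilon=2ab$ and $\sigma=t(1-\beta)$. Summing (8) gives
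$$K\le a-\tau-b\sigma-\beta(2a-b)=\beta\varepsilon-\tau.$$
Hence (7) yields $\tau\ge\frac12y^2-\frac14\beta\varepsilon$. Moreover $0\le y\le\sigma/m$, and
$$\tfrac12y^3-2ay^2\ge-\tfrac{128}{27}a^3\ge-5a^3=-\tfrac52\beta t^2\,\frac\varepsilon m.$$
Inserting these bounds in (9) and dividing by $\varepsilon t/m$ gives
$$0\ge(1-\beta)\left(t-\tfrac54\beta\right)-\tfrac52\beta t\ge\tfrac45\left(t-\tfrac14\right)-\tfrac12t=\frac{3t-2}{10}>0,$$
a contradiction. ∎

## 5. Decreasing $b$: PIC1

Now let $n\ge12$, so that $m\ge10$. Put $b_1=\frac1{10m}$. Then
$$c_{b_1}=\sqrt{\frac{19}{100m}}\ge\frac4{3m},\qquad \theta_*-b_1\ge\frac1{11m},\qquad 1-n\theta_*=\frac{4m}{5m+2}\le\frac45.\tag{10}$$

Define $X\oplus H$ on $\Lambda^2(\mathbb R^n\oplus\mathbb Re_0)$ by
$$(X\oplus H)_{ijkl}=X_{ijkl},\qquad (X\oplus H)_{i0j0}=H_{ij},\qquad (X\oplus H)_{ijk0}=0.$$
The definition of $\#$ gives
$$(X\oplus H)^\#=\big(X^\#+\tfrac12H\wedge H\big)\oplus(X*H).\tag{11}$$
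Every isotropic plane in $\mathbb C^{n+1}$ has a unitary basis $z,\ w+\zeta e_0$ with $z,w\in\mathbb C^n$. Isotropy means that $\langle z,z\rangle=\langle z,w\rangle=0$ and $\zeta^2=-\langle w,w\rangle$. On this basis $X\oplus H$ takes the value
$$X[z,w]+|\langle w,w\rangle|\,H[z].\tag{12}$$
In particular, $X\oplus0\in\mathrm{PIC}$ if and only if $X\in\mathrm{PIC1}$. We will deform $S_b\oplus c_bP_b$ from $b=b_1$ to $b=0$.

**Lemma 7.** $S_{b_1}\oplus c_{b_1}P_{b_1}\in\mathrm{PIC}$.

*Proof.* Normalize $s=1$. In (12) we may add a multiple of $z$ to $w$ and multiply $w$ by a phase. So assume $w=\alpha e_3+i\alpha'e_4$ with $\alpha\ge\alpha'\ge0$.

Let $X=S_{b_*}\in\mathrm{PIC}$ and $A=\sum_{j\ge3}X[z,e_j]$. For $j\ge5$, each of the vectors $w\pm i\langle w,w\rangle^{1/2}e_j$ is null and orthogonal to $z$. Averaging over the sign gives $X[z,w]+\langle w,w\rangle X[z,e_j]\ge0$. Sum over $j\ge5$ and use (2):
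$$X[z,w]\ge-\langle w,w\rangle\frac A{m-2}.\tag{13}$$

By (1), $X_{1212}+X_{1q1q}+X_{2p2p}+X_{pqpq}\ge0$ for distinct $p,q\ge3$. Sum over all such ordered pairs and substitute $X_{1212}=\mathrm{Ric}(X)[z]-A$. The result is
$$(m^2-3m+4)A\le(m-2)(m+1)\,\mathrm{Ric}(X)[z]+\mathrm{scal}(X).$$
Let $r=\mathrm{Ric}[z]\ge\theta_*$. By (6) and (10), $\mathrm{Ric}(X)[z]\le\frac45(r-\theta_*)$ and $\mathrm{scal}(X)\le\frac{16}{25}$. Also $m^2-3m+4\ge0.7m^2$, $m+1\le1.1m$ and $m-2\ge8$. Hence
$$\frac A{m-2}\le\frac{44(r-\theta_*)}{35m}+\frac4{35m^2}\le\frac4{3m}\Big(r-\theta_*+\frac1{11m}\Big)\le c_{b_1}(r-b_1)=c_{b_1}P_{b_1}[z].\tag{14}$$

Finally, $S_{b_1}-X=(b_*-b_1)B\wedge g$, where $B=\mathrm{Ric}-\frac3{20m}g$. Since $\frac3{20m}<\theta_*$, we have $B_{ii}+B_{jj}\ge0$ for $i\ne j$. Therefore
$$(B\wedge g)[z,w]=\alpha^2(B[z]+B_{33})+\alpha'^2(B[z]+B_{44})\ge0.$$
Together with (13) and (14), this proves the lemma. ∎

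**Lemma 8.** *For $0<b\le b_1$, the tensor $G=\kappa sP-2P^2$ satisfies $G[z]\ge0$ for all null $z$.*

*Proof.* Normalize $s=1$, and put $\mu_i=\lambda_i-b$ and $h(\mu)=\kappa\mu-2\mu^2$. Here $\kappa\ge1.87$. We have $\lambda_n\le\frac12$ by (2), and $\lambda_2\le\frac1m$ because $\lambda_1+\lambda_2>0$. So for $i\le2$ and $j\ge i$,
$$h(\mu_j)-h(\mu_i)=(\mu_j-\mu_i)(\kappa-2\mu_i-2\mu_j)\ge0.$$
Thus the two smallest eigenvalues of $G$ are $h(\mu_1)$ and $h(\mu_2)$.

Write $\mu_1=\mu-y$ and $\mu_2=\mu+y$. Proposition 6 and (10) give
$$\frac1{11m}\le\mu\le\frac1n,\qquad 0\le y\le\frac{1-n\theta_*}m\le\frac4{5m}.$$
Therefore, since $m\ge10$,
$$\tfrac12\big(h(\mu_1)+h(\mu_2)\big)=\mu(\kappa-2\mu)-2y^2\ge\frac3{22m}-\frac{32}{25m^2}>0.\qquad∎$$

**Proposition 9.** *We have $R\in\mathrm{PIC1}$. If $M$ is compact and $\mathrm{Ric}>0$, then $R$ is strictly PIC1.*

*Proof.* Let $0<b\le b_1$ and $0\le\gamma\le c$, and put $Z=S\oplus\gamma P$. By (4), (5) and (11),
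$$LZ-Z^\#=\Big(S^2+\tfrac12(c^2-\gamma^2)P\wedge P+b^2(\mathrm{Ric}^2\wedge g-b^2s^2I)\Big)\oplus\gamma b\,G.$$
The eigenvalues of $\mathrm{Ric}^2\wedge g$ are $\lambda_i^2+\lambda_j^2\ge2\theta_*^2s^2$. For a unitary basis as in (12) we have $|\zeta|\le|w|$, so $|z\wedge w|^2\ge\frac12$. By Lemma 8, if $\gamma=c$ or $P\ge0$, the value of $LZ-Z^\#$ on this basis is at least
$$\tfrac12b^2(2\theta_*^2-b^2)s^2>0.$$
In either case Lemma 2 applies with $T=0$.

First take $\gamma=c_b$ and vary $b$. By Lemma 7, $S_b\oplus c_bP_b\in\mathrm{PIC}$ for all $b\in(0,b_1]$. Letting $b\to0$ gives $R\in\mathrm{PIC1}$.

If $M$ is compact and $\mathrm{Ric}>0$, fix $b$ so small that $P_b\ge0$, and vary $\gamma$ from $c_b$ to $0$. This gives $S_b\in\mathrm{PIC1}$. Since $E_b>0$, the tensor $R=S_b+E_b\wedge g$ is strictly PIC1. ∎

## 6. The classification

**Lemma 10.** *Let $N$ be any shrinker of dimension $d\ge4$ with $R\in\mathrm{PIC1}$. Then $\mathrm{Ric}\ge0$, $(R*\mathrm{Ric})(e,e)\ge0$ for every Ricci eigenvector $e$, and $\Delta_f\lambda_1\le\lambda_1$ in the barrier sense. If $\mathrm{Ric}>0$, then $N$ is compact.*

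*Proof.* In a Ricci eigenframe put $K_{ij}=R_{ijij}$. PIC1 gives $K_{ij}+K_{il}\ge0$ for distinct $i,j,l$. Hence $\lambda_i\ge0$ and $\lambda_i\ge K_{ij}$. The sum $(R*\mathrm{Ric})_{ii}=\sum_jK_{ij}\lambda_j$ is clearly nonnegative unless some $K_{ip}$ is negative. In that case
$$\sum_jK_{ij}\lambda_j\ge|K_{ip}|\Big(\sum_{j\ne i,p}\lambda_j-\lambda_p\Big)=|K_{ip}|\Big(\sum_{j\ne i,p}(\lambda_j-K_{jp})-K_{ip}\Big)\ge0.$$
Extend a lowest unit eigenvector $e$ by radial parallel transport. Then $\mathrm{Ric}(e,e)$ is an upper barrier for $\lambda_1$, which gives $\Delta_f\lambda_1\le\lambda_1$.

Suppose that $\mathrm{Ric}>0$ and $N$ is noncompact. On $\{f\ge d\}$, the function $v=(f-d/2)^{-1}$ satisfies $\Delta_fv=v+2v^3|\nabla f|^2\ge v$ and tends to $0$ at infinity. Choose $\eta>0$ with $\lambda_1\ge\eta v$ on $\{f=d\}$. The function $\lambda_1-\eta v$ cannot have a negative minimum, so $\lambda_1\ge\eta/f$ on $\{f\ge d\}$.

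Let $x$ be a point with $f(x)>d+1$ and $s(x)\le d$, and follow $-\nabla f$ from $x$. Along this curve $s$ decreases, so $|\nabla f|^2=f-s\ge1$ as long as $f\ge d+1$. The curve therefore reaches $\{f=d+1\}$, and on the way $ds/df\ge2\lambda_1\ge2\eta/f$. Thus
$$d\ge s(x)\ge2\eta\log\frac{f(x)}{d+1}.$$
So $s>d$, and hence $\Delta f<-d/2$, outside a compact set. Since $N$ has infinite volume, $\int_{\{f\le t\}}\Delta f<0$ for large regular values $t$. This contradicts the divergence theorem. ∎

**Proof of the Theorem.** Pass to the universal cover. By Proposition 9, Lemma 10 and the strong maximum principle, either $\lambda_1>0$ everywhere or $\lambda_1\equiv0$.

If $\lambda_1>0$, then $M$ is compact by Lemma 10 and strictly PIC1 by Proposition 9. By [B1], it is a round sphere.

If $\lambda_1\equiv0$, then $\lambda_2>0$ by Proposition 6, so the kernel of $\mathrm{Ric}$ is a smooth line field. Let $e$ be a local unit section. Differentiating $\mathrm{Ric}(e,\cdot)=0$ twice gives
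$$\sum_i\mathrm{Ric}(\nabla_ie,\nabla_ie)=\tfrac12(\Delta_f\mathrm{Ric})(e,e)=-(R*\mathrm{Ric})(e,e)\le0.$$
Since $\nabla_ie\perp e$, the field $e$ is parallel. By de Rham's theorem, $M=N\times\mathbb R$.

With $f$ restricted to a slice, $N$ is a simply connected shrinker with positive Ricci curvature. It is strictly PIC1 by (12), because $N\times\mathbb R$ is strictly PIC. By Lemma 10, $N$ is compact, and by [B1] it is a round $S^{n-1}$. ∎
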